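# The optimal separation time of Navier–Stokes flows from steady Euler flows in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Huang and Yang found a steady Euler flow on the torus from which the Navier–Stokes solution with the same datum separates in time $O(\log(1/\nu))$. We construct a fixed log-Lipschitz steady flow whose separation time is comparable to $\log\log(1/\nu)$ for all small $\nu$. More generally, we determine the fastest separation time among steady flows with $\|\nabla u\|_{L^p}\lesssim\Theta(p)$. The vorticity of our examples is unbounded near one point.

## 1. Results

Let $\bar u\ne0$ be a steady Euler flow on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Let $u^\nu$ solve the unforced Navier–Stokes equations with viscosity $\nu$ and $u^\nu(0)=\bar u$. As in [HHY], put
$$T_\nu^\delta(\bar u)=\inf\{t\ge0:\|u^\nu(t)-\bar u\|_{L^2}\ge\delta\|\bar u\|_{L^2}\},\qquad L=\log(1/\nu).$$

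### Previous results

- For data with bounded vorticity, Euler and Navier–Stokes solutions do not separate before time $c\log L$ (Chemin [Che]; Constantin, Drivas and Elgindi [CDE]). This follows from the bound $\|\nabla u\|_{L^p}\le Cp$.
- He, Huang and Yang [HHY] constructed a smooth steady flow with $T_\nu^\delta\le C\log(\delta/\nu)$. They showed that no $C^1$ steady flow separates in time $o(L)$, and asked whether the scale $\log L$ is attained.
- For the Euler equations alone, nonuniqueness with unbounded vorticity was recently proved in [Cho], [Coi] and [HQSZ]. Hou, Qin, Song and Zhang [HQSZ] showed that all steady arrays of disjoint neutral radial vortices with $\|\omega\|_{L^p}\lesssim\Theta(p)$ have a unique evolution if and only if $\int^\infty dp/\Theta(p)=\infty$.
- Nonunique inviscid limits were obtained in [ACM], with a force and $\nu$-dependent data. The "Hexagon" manuscript, which I know only through [HQSZ, §1.3], proposes two inviscid limit points from one datum with $L^p$ vorticity, for each fixed $2<p<\infty$.

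To my knowledge, no datum was known that satisfies the inviscid limit on every bounded time interval and separates in time $o(L)$.

### New results

Call $\Theta:[1,\infty)\to[1,\infty)$ *admissible* if it is continuous and nondecreasing, and
$$\Theta(2p)\le C_\Theta\Theta(p),\qquad \Theta(e^p)/\Theta(p)\to\infty .$$
Let $\mathcal S_\Theta$ be the set of nonzero steady Euler flows with $\sup_{p\ge1}\|\nabla\bar u\|_{L^p}/\Theta(p)<\infty$. Put
$$I(\delta,\nu)=\int_{\log(1/\delta)}^{\log(1/\nu)}\frac{dp}{\Theta(p)} .$$

**Theorem A.** Let $\Theta$ be admissible.

(a) For every $\bar u\in\mathcal S_\Theta$ there are $c,\delta_0>0$ such that $T_\nu^\delta(\bar u)\ge cI(\delta,\nu)$ whenever $0<\delta\le\delta_0$ and $0<\nu\le\delta^6$.

(b) There are $\bar u\in\mathcal S_\Theta$ and $C,\delta_0>0$ such that $T_\nu^\delta(\bar u)\le CI(\delta,\nu)$ whenever $0<\delta\le\delta_0$ and $0<\nu\le\delta^6$. This flow is $C^1$ away from the origin and has modulus of continuity $Cr\,\Theta(\log(1/r))$ for small $r$.

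For fixed small $\delta$, the flow in (b) has the following separation times.

| $\Theta(p)$ | order of $T_\nu^\delta$ |
|---|---|
| $1+\log p$ | $L/\log L$ |
| $p^\gamma$, $0<\gamma<1$ | $L^{1-\gamma}$ |
| $p$ | $\log L=\log\log(1/\nu)$ |
| $p(1+\log p)$ | $\log\log L$ |

The first row beats the logarithmic time inside Yudovich's uniqueness class [Y]. The third shows that the $\log\log(1/\nu)$ bound is sharp under the hypothesis $\|\nabla u\|_{L^p}\le Cp$. Formally setting $\Theta\equiv1$ gives $I=\log(\delta/\nu)$, the rate of [HHY].

If $\int^\infty dp/\Theta=\infty$, part (a) gives the inviscid limit on bounded intervals for every flow in $\mathcal S_\Theta$. This condition is sharp.

**Theorem B.** Let $\Theta$ be admissible with $\int^\infty dp/\Theta<\infty$, and let $\bar u$ be the flow constructed for Theorem A(b). For every $T>0$, no sequence $u^{\nu_j}$ with $\nu_j\to0$ converges to $\bar u$ in $C([0,T];L^2)$. Moreover, $u^\nu$ has no limit in this space as $\nu\to0$.

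**Scope.** By the lower bound in [HHY], a faster steady example cannot be $C^1$. Ours have unbounded vorticity, of size $O(\log(1/|x|))$ when $\Theta(p)=p$. Whether a datum with bounded vorticity attains $\log\log(1/\nu)$ is not settled here.

### Method

Part (a) is Yudovich's energy argument. For (b) we nest unstable vortex rings, each of which excites the next larger one. Cascades of this kind, and the Laplace transform that measures the transfer, appear for the Euler equations in [HQSZ].

The new issue is that viscosity alone must start the cascade, for every small $\nu$. We add pairs of tangent vortices. Their diffusion creates a strain of order $\nu^{15/8}$, which dominates the influence, roughly $\nu^2$, of the rings at the viscous scale. A condition on the radii then rules out cancellation between this strain and the signal from the next smaller ring.

We also use the smoothing of a piecewise constant vortex as in [CFMS], Grenier's expansion [G], and a two-norm argument in the spirit of [BGS].

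## 2. The lower bound

The difference $v=u^\nu-\bar u$ has mean zero and its vorticity is bounded in $L^4$, so $\|v\|_{L^\infty}\le C$. For every $p\ge1$,
$$\frac d{dt}\|v\|_{L^2}^2\le2\int|\nabla\bar u||v|^2+\nu\|\nabla\bar u\|_{L^2}^2\le C\Theta(p)\|v\|_{L^2}^{2-2/p}+C\nu .$$
Write $\|v\|_{L^2}^2+\nu=C_*e^{-P(t)}$, with $C_*\ge1$ so large that $P\ge1$. Taking $p=P(t)$ gives $P'\ge-C\Theta(P)$.

Let $l=\log(1/\delta)$. We have $P(0)\ge L$, and $P\le3l$ at the separation time if $\delta$ is small. Hence $CT_\nu^\delta\ge\int_{3l}^Ldp/\Theta$. Since $L\ge6l$ and $\Theta$ is doubling, this integral is at least $cI$. This proves Theorem A(a).

## 3. An unstable ring

From now on vorticities are even and velocities are odd. We identify $\mathbb R^2$ with $\mathbb C$, use polar coordinates $(r,\theta)$, and put $K(y)=y^\perp/(2\pi|y|^2)$. The symbol $\|\cdot\|$ is the supremum norm. Let
$$A=\{1/2\le r\le6\},\qquad A'=\{1/4\le r\le8\}.$$

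Let $\bar W$ be the convolution of $4\cdot\mathbf 1_{1<r<2}-\mathbf 1_{2<r<4}$ with a narrow, radially decreasing mollifier. It has mean zero. Thus $\bar W$ and $U=K*\bar W=\Omega(r)y^\perp$ are both supported in $\{3/4\le r\le5\}$.

For even $m\ge2$, the linearized Euler operator $w\mapsto-U\cdot\nabla w-(K*w)\cdot\nabla\bar W$ acts on $w=f(r)e^{im\theta}$ by
$$\mathcal L_mf=-im\Omega f-\frac{i\bar W'(r)}{2r}\int k_m(r,s)f(s)\,s\,ds,\qquad k_m=\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^m .$$
Its transpose for the pairing $\int f\varphi\,r\,dr$ is $\mathcal B_m=-\frac i2\mathcal A_m$, where
$$\mathcal A_m\varphi=2m\Omega\varphi+\int k_m(r,s)\varphi(s)\bar W'(s)\,ds .$$
Also $\mathcal L_m(\varphi\bar W'/r)=(\mathcal B_m\varphi)\bar W'/r$. For radial functions, $\mathcal L_0=\mathcal B_0=0$. We regard $\mathcal B_m$ as a bounded operator on $C^2[1/4,8]$.

**Lemma 1.** For a sufficiently narrow mollifier, $\mathcal B_2$ has an algebraically simple eigenvalue $\lambda$ with
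$$\kappa:=\operatorname{Re}\lambda\in(0.24,0.27),\qquad\operatorname{Im}\lambda\ne0 .$$
The rest of the spectrum of $\mathcal B_2$, and the spectrum of $\mathcal B_m$ for every other even $m\ge0$, lie in $\{\operatorname{Re}<1/5\}$.

*Proof.* The operator $\mathcal A_m$ is a real multiplication operator plus a compact one. Its nonreal spectrum therefore consists of isolated eigenvalues of finite multiplicity. Their generalized eigenfunctions are smooth and are determined by their values on $\operatorname{supp}\bar W'$, so we may work in $L^2(|\bar W'|dr)$. Write $\bar W'dr=4\pi_1-5\pi_2+\pi_3$, where $\pi_1,\pi_2,\pi_3$ are probability measures concentrated near $1,2,4$.

The skew-adjoint part of $\mathcal A_m$ is the coupling between $\pi_2$ and the other two measures. Its norm is at most $5(\frac12+o(1))^m$ as the width of the mollifier tends to zero. This is less than $1/3$ for all $m\ge4$.

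For $m=2$, parametrize each $\pi_j$ by its quantiles. Then $\mathcal A_2$ converges in operator norm on $L^2(0,1)^3$. On triples of mean-zero functions the limit is a real diagonal operator. On constants it is
$$\begin{pmatrix}4&-5/4&1/16\\1&1&1/4\\1/4&-5/4&1\end{pmatrix}.$$
The eigenvalues of this matrix are $1+s$, where $s^3-3s^2+\frac{99}{64}s-\frac{25}{32}=0$. One root $s_0$ lies in $(2.5,2.6)$. The other two have sum $3-s_0$ and product $25/(32s_0)$. So they have real part in $(0.2,0.25)$ and imaginary part of modulus in $(0.485,0.525)$. Norm convergence gives the lemma. ∎

Let $\mathcal B_2\chi=\lambda\chi$ with $\chi\neq0$. Fix a smooth radial cutoff $\mathsf c$ supported in $A'$ and equal to $1$ on $A$. Put
$$\langle d,\varphi\rangle_m=\int d\,\mathsf c(r)\varphi(r)e^{-im\theta}dy,\qquad z(d)=\langle d,\chi\rangle_2 .$$
Let $\phi=f(r)e^{2i\theta}$, with $f$ a multiple of $\chi\bar W'/r$. Since $\lambda$ is simple, we can normalize $f$ so that $z(\operatorname{Re}(\zeta\phi))=\zeta$ for all $\zeta\in\mathbb C$.

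Both moments $\int r^{\pm2}f\,r\,dr$ are nonzero. Indeed, $\Psi=\int k_2(r,s)f(s)s\,ds$ solves the regular linear equation
$$\Psi''+\frac{\Psi'}r-\frac{4\Psi}{r^2}=-4f=-\frac{4\bar W'}{r(2i\lambda-4\Omega)}\Psi .$$
If a moment vanished, $\Psi$ would vanish on an interval, hence everywhere.

Define $\ell(b)=z(-b\cdot\nabla\bar W)$ for a vector field $b$, and $Q(w)=\int w\,r^2e^{-2i\theta}dy$. The nonvanishing of the moments gives nonzero constants $\ell_\pm,Q_0$ with
$$\ell\big(\nabla^\perp\operatorname{Re}(\zeta r^{\pm2}e^{2i\theta})\big)=\ell_\pm\zeta,\qquad Q(\operatorname{Re}(\zeta\phi))=Q_0\zeta .\tag{1}$$

**Lemma 2.** Let $d$ be a real even solution, on a torus containing $B_8$, of
$$\partial_\tau d+V\cdot\nabla d-\mu\Delta d=-(K*(\mathbf 1_Ad))\cdot\nabla\bar W+F,\qquad\operatorname{div}V=0,\quad\mu\ge0 .$$
Put $z=z(d)$ and $\mathcal E=(\|V-U\|_{L^\infty(A')}+\mu)\|d\|+\|d\|_{L^\infty(A^c)}$. Then, for $\tau\ge\tau_0$,
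$$|z'-\lambda z-z(F)|\le C\mathcal E,\tag{2}$$
$$\|d-\operatorname{Re}(z\phi)\|(\tau)\le Ce^{(\tau-\tau_0)/5}\|d(\tau_0)\|+C\int_{\tau_0}^\tau e^{(\tau-s)/5}(\|F\|+\mathcal E)\,ds,\tag{3}$$
$$\|d(\tau)\|\le Ce^{\kappa(\tau-\tau_0)}\|d(\tau_0)\|+C\int_{\tau_0}^\tau e^{\kappa(\tau-s)}(\|F\|+\mathcal E)\,ds.\tag{4}$$
The constant depends only on the ring.

*Proof.* Integration by parts gives
$$\frac d{d\tau}\langle d,\varphi\rangle_m=\langle d,\mathcal B_m\varphi\rangle_m+\langle F,\varphi\rangle_m+O_m(\mathcal E\|\varphi\|_{C^2}).$$
Taking $\varphi=\chi$ proves (2).

Let $\tilde d=d-\operatorname{Re}(z\phi)$, and let $R(\tau)$ be the right side of (3) with $C=1$. We have $\langle\tilde d,\varphi\rangle_m=\langle d,\Pi\varphi\rangle_m$, where $\Pi$ is the identity for $m\ne2$ and the spectral projection removing $\lambda$ for $m=2$. By Lemma 1, $e^{s\mathcal B_m}\Pi$ has norm at most $C_me^{s/5}$. Duhamel's formula gives $|\langle\tilde d,\varphi\rangle_m|\le C_{m,\varphi}R$.

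The kernels $\mathbf 1_AK(y-\cdot)$, $y\in A$, form a compact subset of $L^1$. They can be approximated uniformly in $L^1$ from the span of finitely many functions $\mathsf c\,\varphi e^{-im\theta}$. Odd $m$ do not contribute, and negative $m$ are handled by conjugation. Hence
$$\|(K*(\mathbf 1_A\tilde d))\cdot\nabla\bar W\|\le\tfrac1{10}\|\tilde d\|+CR .$$
By (2), $\tilde d$ solves the same equation as $d$ with a forcing of size $C(\|F\|+\mathcal E)$. The maximum principle and Grönwall's inequality give (3), because $R(s)\le e^{-(\tau-s)/5}R(\tau)$. Finally, (2) and (3) imply (4). ∎

**Lemma 3.** There is an even, compactly supported Euler vorticity $Z\in L^\infty_{\rm loc}(\mathbb R;H^4(\mathbb R^2))$ with
$$\|Z(\tau)-\bar W-\operatorname{Re}(e^{\lambda\tau}\phi)\|_{C^2}\le Ce^{2\kappa\tau}\qquad(\tau\le0).$$
It is supported in $A$ for all sufficiently negative $\tau$.

*Proof.* By Lemma 1 and the Fredholm alternative, $s-\mathcal L_m$ is invertible on smooth functions supported in $[3/4,5]$ when $\operatorname{Re}s\ge2\kappa$. So we can solve order by order for a real approximate solution
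$$Z^N=\bar W+\sum_{1\le j+j'\le N}e^{(j\lambda+j'\bar\lambda)\tau}\phi_{jj'},\qquad\phi_{10}=\phi/2 .$$
Here $\phi_{jj'}$ has angular mode $2(j-j')$, and the residual is $O(e^{(N+1)\kappa\tau})$ in $H^4$.

Take the exact solution that equals $Z^N$ at time $-j$, and let $d$ be the difference. For sufficiently negative $\tau$, and while $\|d\|_{H^4}\le1$ and $\operatorname{supp}d\subset A$, the usual energy estimate gives
$$\|d\|_{H^4}'\le C\|d\|_{H^4}+C_Ne^{(N+1)\kappa\tau},$$
with $C$ independent of $N$. Choose $N\kappa>C$. Then $\|d\|_{H^4}\le C_N'e^{(N+1)\kappa\tau}$, and the radial velocity is $O(e^{\kappa\tau})$. Both conditions therefore persist up to a time independent of $j$. Let $j\to\infty$ along a subsequence, and continue the limit by global well-posedness. ∎

Every $\zeta\ne0$ can be written uniquely as $\zeta=e^{i\vartheta-\lambda s}$, with $s\in\mathbb R$ and
$$\vartheta=\vartheta(\zeta)=\arg\zeta-\kappa^{-1}\operatorname{Im}\lambda\,\log|\zeta|\in\mathbb R/2\pi\mathbb Z .$$
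Put $Z_\zeta(\tau,r,\theta)=Z(\tau-s,r,\theta+\vartheta/2)$. Its leading term is $\bar W+\operatorname{Re}(\zeta e^{\lambda\tau}\phi)$, and $Q(Z_\zeta(\tau))=e^{i\vartheta}Q(Z(\tau-s))$.

The support of $Z$ spreads at bounded speed, so $|Q(Z(\tau))|\le C(1+\tau)^2$ for $\tau\ge0$. Therefore
$$G(s)=\int_{\mathbb R}e^{-s\tau}Q(Z(\tau))\,d\tau$$
is holomorphic in $0<\operatorname{Re}s<\kappa$. By (1), $Q(Z(\cdot))\not\equiv0$, so $G\not\equiv0$. In particular, **$G(\lambda/q)\ne0$ for arbitrarily large real $q$.**

Since $|e^{\lambda s}|=1$ only for $s=0$, there is also $c_0>0$ with
$$|1+e^{\lambda s}|\ge c_0(1+e^{\kappa s})\qquad(s\in\mathbb R).\tag{5}$$

## 4. The viscous trigger

Put $\beta=15/8$. We write $\mathcal N$, and say *negligible*, for any quantity that is $O(\nu^N)$ for every $N$.

Fix a small $r_0>0$. Let $g$ be the sum of the four translates of the vortex $(r_0^2-|x|^2)_+^{9/8}x^\perp$ with centres $(\pm4r_0,\pm r_0)$. The four discs lie in $\{3r_0\le|x|\le6r_0\}$ and touch in pairs at $\pm x_*$, where $x_*=(4r_0,0)$. Thus $g\in C^{1,1/8}$ is an odd steady flow.

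Let $g_i$ run over the vortices in the periodic lift, and put $g^s=e^{s\Delta}g$ and $g_i^s=e^{s\Delta}g_i$. Each $g_i^s$ is a circular flow. With $\mathbb P$ the Leray projection, it follows that
$$\mathbb P\operatorname{div}(g^s\otimes g^s)=\mathbb P\operatorname{div}R_s,\qquad R_s=\sum_{i\ne j}g_i^s\otimes g_j^s .$$

Let $d_i$ be the distance to the $i$th disc. The depth of a point inside one disc is at most its distance to any other disc. The heat kernel formula therefore gives, for $i\ne j$ and $m=0,1$,
$$|g_i^s||\nabla^mg_j^s|\le Cs^{9/8-m/2}e^{-(d_i^2+d_j^2)/(Cs)} .$$
At $x=x_*+(X,Y)$ near the contact point, the two touching discs satisfy $d_i+d_j\ge c(X^2+|Y|)$. So the exponential has integral $O(s^{3/4})$. For $s\le1$ we get
$$\|R_s\|_{L^1}\le Cs^\beta,\qquad\|\nabla R_s\|_{L^2}\le Cs .\tag{6}$$

In the variables $(s^{-1/4}X,s^{-1/2}Y)$, the two fields $s^{-9/16}g_i^s$ converge to positive functions times $\mathbf e_1$ and $-\mathbf e_1$ respectively. By dominated convergence, as $s\to0$,
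$$s^{-\beta}R_s\rightharpoonup-c\,\mathbf e_1\otimes\mathbf e_1(\delta_{x_*}+\delta_{-x_*}),\qquad c>0 .\tag{7}$$

**Lemma 4.** There are $c_*\ne0$ and $C_0\ge1$ with the following property. Let $u_*$ solve the Navier–Stokes equations with an odd force $F$ and datum $g$ on $[0,T]$, where $T\le L$. Assume that $\operatorname{curl}u_*=\mathcal N$ in $B_{2r_0}$ and that
$$\Phi(t):=\int_0^te^{C_0(t-s)}\|F(s)\|_{L^2}\,ds\le1 .$$
Then $\|u_*-g^{\nu t}\|_{L^2}\le C\nu e^{C_0t}+\Phi$. Moreover, for $|x|\le r_0$,
$$\big|u_*-\nu^\beta t^{\beta+1}\nabla^\perp\operatorname{Re}(c_*x^2)\big|\le C|x|\Big[\big((t+|x|+o(1))\nu^\beta t^{\beta+1}+\nu^2\big)e^{C_0t}+\Phi\Big]+\mathcal N,\tag{8}$$
where $o(1)\to0$ as $\nu\to0$.

*Proof.* The difference $v=u_*-g^{\nu t}$ solves
$$\partial_tv+\mathbb P\operatorname{div}(g^{\nu t}\otimes v+v\otimes g^{\nu t})-\nu\Delta v=\mathbb PF-\mathbb P\operatorname{div}(R_{\nu t}+v\otimes v).$$
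By (6), $\|v\|_{L^2}'\le C\|v\|_{L^2}+C\nu t+\|F\|_{L^2}$. This gives the first claim.

Given a smooth divergence-free $\xi$, solve the adjoint equation backward in time:
$$\partial_s\eta+\mathbb P[(\nabla\eta+\nabla\eta^T)g^{\nu s}]+\nu\Delta\eta=0,\qquad\eta(t)=\xi .$$
Its curl solves a transport–diffusion equation with a source bilinear in $\nabla g^{\nu s}$ and $\nabla\eta$. Since $\nabla g^{\nu s}$ is bounded in $C^{1/8}$, the Hölder estimate for transport–diffusion and the Schauder estimate, applied to $\eta-\xi$, give
$$\|\nabla\eta(s)-\nabla\xi\|\le C(t-s)e^{C(t-s)}\|\xi\|_{C^4},$$
uniformly in $\nu$. By duality,
$$\int v(t)\cdot\xi=\int_0^t\!\!\int\big[(R_{\nu s}+v\otimes v):\nabla\eta+F\cdot\eta\big].$$
Using (6), the energy bound and $\Phi\le1$, we obtain, for large $C_0$,
$$\Big|\int v(t)\cdot\xi-\int_0^t\!\!\int R_{\nu s}:\nabla\xi\Big|\le C\|\xi\|_{C^4}\big[(\nu^\beta t^{\beta+2}+\nu^2)e^{C_0t}+\Phi\big].\tag{9}$$

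In $B_{2r_0}$, both $g^{\nu t}$ and $\operatorname{curl}v$ are negligible. By the mean value property, $u_*=v*\varphi+\mathcal N$ in $B_{r_0}$, where $\varphi$ is a radial mollifier supported in $B_{r_0}$. The field $v*\varphi$ is odd, and (9) estimates its gradient. By (7), its main term is a nonzero multiple of $\nu^\beta t^{\beta+1}\nabla^\perp\psi$, where
$$\psi(x)=\partial_1\partial_2[\mathcal G(x-x_*)+\mathcal G(x+x_*)]$$
and $\mathcal G$ is the Green function of the torus.

The function $\psi$ is even and harmonic near $0$. For small $r_0$,
$$\partial_1\partial_2\psi(0)=6/(\pi|x_*|^4)+O(1)\ne0 .$$
Taylor expansion of $\psi$ now gives (8). ∎

In particular, in $B_{r_0}$,
$$|u_*|\le C|x|(\Sigma+\Phi)+\mathcal N,\qquad\Sigma(t):=(\nu^\beta t^{\beta+1}+\nu^2)e^{2C_0t}.\tag{10}$$

## 5. The steady flow and its components

We choose $q$ large with $G(\lambda/q)\ne0$, then $k_0$ large, and then consider small $\nu$. In this section and the next, constants $C$ and $O(\cdot)$ do not depend on $q$, while $C_q$ and $c_q$ may. None of them depends on $k_0$, $k$ or $\nu$. A quantity is $o(1)$ if it is arbitrarily small for large $k_0$ and small $\nu$, uniformly in $k$.

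Define the nonzero numbers
$$\gamma_1=c_*\ell_+\int_0^\infty e^{-\lambda s}s^{\beta+1}ds,\qquad\gamma_2=-\frac{\ell_-G(\lambda/q)}{4\pi}.$$
Put
$$\Lambda_k=q^k,\qquad\rho_k=e^{-p_k},\qquad\varepsilon_k=\rho_{k+1}/\rho_k .$$
We choose $p_k$ recursively, within a bounded distance of $\min\{p:\Theta(p)=q^k\}$, so that
$$\gamma_2q^{-\beta-2}\varepsilon_k^4\in\{e^{\lambda s}:s\in\mathbb R\}.\tag{11}$$
This is possible because $\operatorname{Im}\lambda\ne0$, so (11) only requires $p_{k+1}-p_k$ to lie in a fixed arithmetic progression. For large $q$ and $k$, admissibility gives
$$p_{k+1}\ge1000p_k,\qquad\log p_{k+1}=o(p_k),\qquad\Lambda_k\asymp\Theta(p_k)\le Cp_k^C .\tag{12}$$

Our datum is
$$\bar u=g+\sum_{k\ge k_0}\bar u_k,\qquad\bar u_k(x)=\Lambda_k\rho_kU(x/\rho_k).$$
It is a sum of circular flows whose supports have disjoint interiors, so it is steady. By (12) and doubling,
$$\sum_k\Lambda_ke^{-2p_k/p}\le C\Theta(p),\qquad\sum_k\Lambda_k\min(r,\rho_k)\le Cr\,\Theta(\log(1/r)).$$
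Hence $\bar u\in\mathcal S_\Theta$, with the stated regularity.

Given $\nu$, define $n$ by
$$\rho_{n+1}\le\nu^{0.48}<\rho_n .$$
We only consider times $t\le10L/\Lambda_{k_0}$. Note that $\Lambda_n\le L^C$.

### Components

Write $\operatorname{curl}u^\nu=\omega_*+\sum_k\omega_k$. Each term solves $\partial_t\omega+u^\nu\cdot\nabla\omega=\nu\Delta\omega$, with datum $\operatorname{curl}g$ or $\operatorname{curl}\bar u_k$. Let $u_*$ and $u_k$ be the corresponding velocities. Then $u_*$ solves the Navier–Stokes equations with force $F=-\omega_*(u^\nu-u_*)^\perp$, and $\Phi$ will refer to this force.

The subscript $>k$ denotes the sum over indices larger than $k$. Lebesgue norms of the components do not increase, so
$$\|\omega_{>k}\|_{L^1}\le C\Lambda_{k+1}\rho_{k+1}^2,\qquad\|u_{>k}\|\le C\Lambda_{k+1}\rho_{k+1}.\tag{13}$$

Each component equals $\mathbb E[\omega(0)\circ X_t^{-1}]$, where $dX_t=u^\nu(t,X_t)dt+\sqrt{2\nu}\,d\mathsf B_t$ and $\mathsf B$ is a Brownian motion. Outside an event of negligible probability,
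$$\sup_{t\le L}|\sqrt{2\nu}\,\mathsf B_t|\le\nu^{0.49}\le\nu^{0.01}\rho_n .$$
A *particle* of a component means a path $X_t$ that starts in the initial support of that component and whose noise obeys this bound. The other paths contribute negligibly to $\omega_*$ and $\omega_k$, $k\le n$, in $L^\infty$, and to $\omega_{>k}$ in $L^4$.

For $k_0\le k\le n$, call the flow *$k$-separated* on a time interval if, on that interval:

1. the particles of $\omega_*$ stay outside $B_{2r_0}$;
2. the particles of $\omega_i$ stay in $\rho_iA$ for $k_0\le i\le k$;
3. the particles of $\omega_{>k}$ stay in $\overline{B}_{\rho_k/8}$.

We will use the following multipole expansion. If $\omega$ is even, has mean zero and is supported in a small ball $B_R$, then its velocity on the torus at $|x|\ge2R$ is
$$-\frac1{4\pi}\nabla^\perp\operatorname{Re}\big(Q(\omega)r^{-2}e^{2i\theta}\big)+O\big(\|\omega\|_{L^1}R^2(R^2|x|^{-5}+|x|)\big).\tag{14}$$
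The last term bounds the smooth part of the periodic kernel, and that bound holds at every $x$. In particular, (14) is $O(\|\omega\|_{L^1}R^2|x|^{-3})$.

### The variables of ring $k$

Fix $k\in[k_0,n]$ and write $\rho=\rho_k$ and $\Lambda=\Lambda_k$. Put $\tau=\Lambda t$, $y=x/\rho$ and $\mu=\nu/(\Lambda\rho^2)$. Then
$$\mu(1+\tau)\le\nu^{0.03}\le\rho^{0.06}.$$
In these variables let $W_k=\omega_k/\Lambda$ and $V=u^\nu/(\Lambda\rho)$. Define
$$w_k=W_k-e^{\mu\tau\Delta}\bar W,\qquad a_k=\|w_k\|,\qquad h_k=\frac1{\Lambda\rho^4}\sup_{|x|\ge\rho/4}|x|^3|u_{>k}(x)|,$$
$$E=\frac1\Lambda\Big(\Phi+\sum_{k_0\le i<k}\Lambda_ia_i\Big),\qquad H=\frac\Sigma\Lambda+h_k,\qquad\mathbf b=V-K*(\mathbf 1_AW_k),\qquad b=\|\mathbf b\|_{L^\infty(A')}.$$
All quantities are evaluated at the same physical time. Thus $a_k$ measures the deformation of ring $k$, $h_k$ the field of the smaller rings, and $E$ the response of the larger components.

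Suppose the flow is $k$-separated. Up to negligible errors, $e^{\mu\tau\Delta}\bar W$ is radial and $w_k$ is supported in $A$. So $w_k$ solves the equation of Lemma 2, with $w_k(0)=0$ and
$$F=-\mathbf b\cdot\nabla\bar W+O(\rho^{0.06}(a_k+b))+\mathcal N,\qquad\mathcal E\le C(a_k+b+\rho^{0.06})a_k+\mathcal N .\tag{15}$$
Negligible terms can always be absorbed in $\Sigma/\Lambda\ge\nu^2/\Lambda$.

**Lemma 5.** Suppose that the flow is $k$-separated and $\Lambda E\le1$ for $\tau\le\bar\tau$. Then, for these times,
$$E(\tau)\le\frac Cq\int_0^\tau e^{(\tau-s)/20}\Big(\frac\Sigma\Lambda+\rho^3(a_k+h_k)\Big)ds,\qquad b\le C(E+H+\rho^3a_k).\tag{16}$$
There is $\sigma>0$, independent of $q$, such that the following holds if in addition
$$\int_0^{\bar\tau}(a_k+H+\sqrt E)\,d\tau\le\sigma .\tag{17}$$
Conditions 1 and 2 persist beyond $\bar\tau$, and the particles of $\omega_{>k}$ satisfy
$$|X_t|\le C\big(|X_{t'}|+\nu^{0.49}+\Lambda_{k+1}\rho_{k+1}(t-t')\big)\qquad(t'\le t\le\bar\tau/\Lambda).\tag{18}$$

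*Proof.* For $i\le k$, oddness and (14) give
$$|u_i-e^{\nu t\Delta}\bar u_i|\le C\Lambda_ia_i\min(|x|,\rho_i^4|x|^{-3})+\mathcal N .\tag{19}$$
The field $e^{\nu t\Delta}\bar u_i$ is circular up to a negligible error, and it is negligible outside $\{0.7\rho_i\le|x|\le5.5\rho_i\}$. With (10), this proves the bound on $b$. The periodic correction to $u_k$ contributes $O(\rho^4a_k)$.

For $i<k$, apply the maximum principle to $w_i$. By (10) and (19),
$$\frac{da_i}{dt}\le C\big(\Sigma+\Lambda E+\Lambda\varepsilon_{k-1}^4(a_k+h_k)\big).$$
By condition 1, the derivative $\Phi'$ obeys the same bound. Since $1+\sum_{i<k}\Lambda_i\le3\Lambda/q$ and $\varepsilon_{k-1}^4\le\rho^3$, we get
$$\frac{dE}{d\tau}\le\frac Cq\Big(E+\frac\Sigma\Lambda+\rho^3(a_k+h_k)\Big).$$
For large $q$ this proves (16).

Now assume (17). To leave $\rho_iA$, a particle must cross one of the annuli $\{0.5\rho_i\le|x|\le0.7\rho_i\}$ and $\{5.5\rho_i\le|x|\le6\rho_i\}$. There $|u^\nu|\le C\Lambda\rho_i(a_k+H+E)$. So the particle penetrates at most $C\sigma\rho_i+2\nu^{0.49}$, which is less than half the width for small $\sigma$.

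The same argument applies to the particles of $\omega_*$ in $\{2r_0\le|x|\le2.5r_0\}$. Indeed, $u_*-g^{\nu t}$ has bounded curl, so interpolation and Lemma 4 give
$$\|u_*-g^{\nu t}\|\le C\|u_*-g^{\nu t}\|_{L^2}^{1/2}\le C(\nu^{0.4}+\sqrt{\Lambda E}).$$
Since $u^\nu$ is bounded, conditions 1 and 2 persist for a short time.

Finally, in $B_{\rho/8}$ we have $|u^\nu|\le C\Lambda|x|(a_k+H+E)+\|u_{>k}\|+\mathcal N$. Grönwall's inequality and (13) give (18). ∎

## 6. The cascade

**Proposition 6.** Let $S$ be a sufficiently large constant, fixed before $q$. For each $k\in[k_0,n]$ there is $\zeta_k=e^{i\vartheta_k-\lambda\tau_k}$ with the following properties.

(i) $S\le\tau_k\le10L$, and $\tau_k\le\tau_{k+1}/q+17p_{k+1}$ if $k<n$.

(ii) For $\tau=\Lambda_kt\le\tau_k-S$, the flow is $k$-separated, and
$$a_k+h_k\le e^{\kappa(\tau-\tau_k)/2},\qquad\|W_k-Z_{\zeta_k}\|\le\rho_k^{0.03}.$$

*Proof.* We use downward induction on $k$, and drop the index from $w$, $a$, $h$ and $\varepsilon$. When $k=n$, all terms containing $\varepsilon$ or $\tau^*$ are omitted. Put
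$$D=D_k=\nu^\beta\Lambda^{-\beta-2},\qquad\tau^*=\tau_{k+1}/q,\qquad J=\varepsilon^4e^{-\kappa\tau^*},\qquad M=D+J .$$
The numbers $D$ and $J$ will be the sizes of the amplitudes produced by the trigger and by ring $k+1$. We have $\nu^{1.88}\le D\le\rho^3$ and $\varepsilon^4\le\rho^3$.

Define $\tau^\pm$ by $Me^{\kappa\tau^-}=\rho$ and $Me^{\kappa\tau^+}=\rho^{-1}$. Then
$$p_k\le\tau^-<\tau^+\le10L,\qquad\tau^+\le\tau^*+17p_{k+1}.\tag{20}$$
We argue by continuity on intervals $[0,\bar\tau]\subset[0,\tau^+]$ on which all the hypotheses of Lemma 5 hold.

**Step 1: the input.** We claim that $H\le C_q\bar H$, where
$$\bar H(\tau)=De^{\tau/10}+\varepsilon^4\min\big(e^{\tau-\tau^*},e^{(\tau-\tau^*)/10}\big).$$
The definition of $\Sigma$ gives $\Sigma/\Lambda\le CDe^{\tau/10}$. It remains to bound $h$.

If $k=n$, then (18) with $t'=0$ confines the particles of $\omega_{>n}$ to the radius $R=L^C\rho_{n+1}+C\nu^{0.49}$. By (12)–(14),
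$$h\le Cq\rho_{n+1}^2\rho_n^{-4}R^2+\mathcal N\le\nu^{1.9}=o(D).$$

If $k<n$ and $q\tau\le\tau_{k+1}-S$, then (ii) for $k+1$ and (19) give
$$h\le Cq\varepsilon^4e^{\kappa q(\tau-\tau^*)/2}+\mathcal N,$$
and $\kappa q/2\ge1$. At later times, (18) confines the particles of $\omega_{>k}$ to the radius $C_q\rho_{k+1}(1+|\tau-\tau^*|)$. Hence $h\le C_q\varepsilon^4(1+|\tau-\tau^*|)^2+\mathcal N$. This proves the claim. In all cases the radius is $o(\rho)$ by (20), so condition 3 persists.

If $x\le\rho^3$ and $xe^{\kappa s}\le\rho$, then $xe^{s/5}\le x^{1/6}\rho^{5/6}\le\rho^{4/3}$. Applying this with $x=D$ and $x=\varepsilon^4$ gives, for all $\tau\ge0$,
$$\bar H(\tau)+\int_0^\tau e^{(\tau-s)/5}\bar H(s)\,ds\le C\rho^{4/3}e^{(\tau-\tau^-)/5}.\tag{21}$$
Whenever $a\le C_qMe^{\kappa\tau}$ on $[0,\bar\tau]$, (16) gives
$$E+b\le C_q(\bar H+\rho^3Me^{\kappa\tau}).\tag{22}$$
If also $Me^{\kappa\bar\tau}\le C_q$, then (21) and (22) give $\Lambda E=o(1)$ and $\int(H+\sqrt E)=o(1)$. In that situation the hypotheses of Lemma 5 persist as long as $\int a\le\sigma/2$.

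**Step 2: the linear phase $\tau\le\tau^-$.** While $a+b\le\rho^{0.06}$, the estimates (4), (15) and (16) give
$$a(\tau)\le C\int_0^\tau e^{\kappa(\tau-s)}(H+\rho^{0.06}a)\,ds .$$
Put $\kappa^+=\kappa+C\rho^{0.06}$. Grönwall's inequality and (16) yield
$$a+b\le C_q\Big(De^{\kappa^+\tau}+\varepsilon^4\min\big(e^{\tau-\tau^*},e^{\kappa^+(\tau-\tau^*)}\big)\Big).$$

By (12), $\rho^{0.06}p_{k+1}=o(1)$. So by (20) we may replace $\kappa^+$ by $\kappa$ in the second term. We may do the same in the first term if $L\le10p_{k+1}$. Otherwise $k<n$ and $J\ge\nu^{0.4}e^{-10\kappa L/q}\ge\nu^{1/2}$. Thus
$$L>10p_{k+1}\quad\Longrightarrow\quad D\le\nu J,\tag{23}$$
and then $De^{(\kappa^+-\kappa)\tau^-}(1+\tau^-)\le M$. In both cases,
$$a+b\le C_qMe^{\kappa\tau}\le C_q\rho,\qquad\int_0^{\tau}e^{-\kappa s}(a+b)\,ds\le C_qp_{k+1}M .\tag{24}$$
This closes the continuity argument up to $\tau^-$.

Define $\zeta_k=e^{-\lambda\tau^-}z(w(\tau^-))$. By (2), (15) and (24),
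$$\zeta_k=\int_0^{\tau^-}e^{-\lambda s}\ell(\mathbf b(s))\,ds+o(M).\tag{25}$$
By (3), (21) and (22),
$$\|w(\tau^-)-\operatorname{Re}(\zeta_ke^{\lambda\tau^-}\phi)\|\le\rho^{1.05}.\tag{26}$$

**Step 3: the amplitude.** We show that
$$\zeta_k=\gamma_1D\,(1+O(1/q))+\gamma_2\varepsilon^4e^{i\vartheta_{k+1}-\lambda\tau^*}+o(M).\tag{27}$$
Let $\mathbf b^{\rm in}=u_{>k}/(\Lambda\rho)$. By (8) and (19), on $A'$,
$$\mathbf b=D\tau^{\beta+1}\nabla^\perp\operatorname{Re}(c_*y^2)+\mathbf b^{\rm in}+o(D)e^{\tau/10}+O(E+\rho^3a).$$
By (1), the first term contributes $(\gamma_1+o(1))D$ to (25). By (16) and (24), the error terms contribute $O(D/q)+o(M)$. If $k=n$, then $\mathbf b^{\rm in}=o(D)$ and (27) follows.

Let $k<n$. Fix $N$ and consider times $\tau\le\tau^-$ with $|\tau-\tau^*|\le N$. We claim that, in the variables of ring $k+1$,
$$\|W_{k+1}-Z_{\zeta_{k+1}}\|(q\tau)=o(1).$$
For $q\tau\le\tau_{k+1}-S$ this is (ii). Afterwards, both vorticities are supported, up to negligible errors, in a ball whose radius depends only on $q$ and $N$. In that ball the larger components contribute $o(1)$ to the rescaled velocity, by (22) and (24). The smaller ones contribute $O(q\varepsilon_{k+1})$, by (13). The periodic correction and the rescaled viscosity are also $o(1)$. Since $Z$ is bounded in $C^2$ on bounded time intervals, the maximum principle shows that the difference $d$ satisfies $\|d\|'\le C_{q,N}(\|d\|+o(1))$. This proves the claim.

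By (13) and (14), at these times
$$\ell(\mathbf b^{\rm in})=-\frac{q\varepsilon^4\ell_-}{4\pi}\Big(e^{i\vartheta_{k+1}}Q\big(Z(q(\tau-\tau^*))\big)+o(1)\Big).$$
The integral over $\mathbb R$ of the main term against $e^{-\lambda\tau}$ is $\gamma_2\varepsilon^4e^{i\vartheta_{k+1}-\lambda\tau^*}$. For both the true integrand and the main term, the times $|\tau-\tau^*|>N$ contribute at most $C_qe^{-N/10}J+\mathcal N$, by the bounds of Step 1. For the main term, the times $\tau>\tau^-$ contribute at most $C_q\rho^{1/3}M$, by (21). Since $N$ is arbitrary, (27) follows.

**Step 4: no cancellation.** We claim that
$$c_qM\le|\zeta_k|\le C_qM .\tag{28}$$
For $k=n$, (27) says that $\zeta_n=\gamma_1D_n(1+O(1/q))$. For $k\le n-2$ we have $L>p_n>10p_{k+1}$, so the second term in (27) dominates by (23).

For $k=n-1$, note that $e^{i\vartheta_n-\lambda\tau^*}=\zeta_ne^{\lambda(\tau_n-\tau^*)}$ and $D_n=q^{-\beta-2}D$. By (11), there is a real $s$ such that (27) reads
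$$\zeta_{n-1}=\gamma_1D\big[1+O(1/q)+e^{\lambda s}(1+O(1/q))\big]+o(M).$$
The constant $c_0$ in (5) does not depend on $q$. So (28) holds when $q$ is large.

In particular $\zeta_k\ne0$, which defines $\vartheta_k$ and $\tau_k$. We have $\tau^-+S\le\tau_k\le\tau^+$, so (20) gives (i).

**Step 5: the nonlinear phase $\tau^-\le\tau\le\tau_k-S$.** Put
$$\alpha=e^{\kappa(\tau-\tau_k)},\qquad Y=Z_{\zeta_k}-\bar W,\qquad d=w-Y .$$
For large $S$, the function $Y$ is supported in $A$ and $\|Y\|_{C^2}\le C\alpha$. By (26), (28) and Lemma 3, $\|d\|\le\rho^{0.04}\alpha$ at time $\tau^-$.

While $\|d\|\le\alpha$, we have $a\le C\alpha$. Then (21) and (22) give $b\le C_q\rho^{1/3}\alpha$. Subtracting the Euler equation for $Z_{\zeta_k}$, we see that $d$ solves the equation of Lemma 2 with forcing
$$\tilde F=F-(V-U-K*Y)\cdot\nabla Y+\mu\Delta Y,$$
where $F$ is as in (15). On $A'$ we have $V-U-K*Y=O(\|d\|+b+\rho^{0.06})$. So the quantities in Lemma 2, applied to $d$, satisfy
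$$\|\tilde F\|+\mathcal E\le C\alpha(\|d\|+\rho^{0.06}).$$
By (4), and since $\tau_k-\tau^-\le Cp_k$,
$$\frac{\|d\|}\alpha(\tau)\le C\rho^{0.04}+C\int_{\tau^-}^\tau\alpha\,\frac{\|d\|}\alpha\,ds .$$
As $\int\alpha\le C$, we obtain $\|d\|\le C\rho^{0.04}\alpha$. Also $\int_0^\tau a\le Ce^{-\kappa S}+o(1)\le\sigma/2$ for large $S$. This closes the continuity argument up to $\tau_k-S$.

It remains to check the bounds in (ii). For $\tau\le\tau^-$ we have $a+h\le C_q\alpha$ and $\alpha\le C_q\rho$. For $\tau\ge\tau^-$ we have $a+h\le C\alpha$ and $\alpha\le e^{-\kappa S}$. In both ranges $a+h\le\alpha^{1/2}$. In both ranges also $\|W_k-Z_{\zeta_k}\|\le C\rho^{0.04}\le\rho^{0.03}$. ∎

## 7. Proof of the theorems

Constants may now depend on $q$, except in the error term of (30). Put $t_k=\tau_k/\Lambda_k$. By Proposition 6(i),
$$t_k\le\frac{10L}{\Lambda_n}+17q\sum_{j=k+1}^n\frac{p_j}{\Lambda_j}\le C\int_{\frac12\min(p_{k+1},L)}^L\frac{dp}{\Theta(p)} .\tag{29}$$
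For the second inequality, compare $p_j/\Lambda_j$ with the integral over $[p_j/2,p_j]$; these intervals are disjoint. Compare $L/\Lambda_n$ with the integral over $[L/2,L]$, using $\Theta(L)\le C\Theta(p_{n+1})\le C\Lambda_n$.

For a velocity field $u$, let $\mathcal Z_k(u)=z\big(\Lambda_k^{-1}(\operatorname{curl}u)(\rho_k\,\cdot)\big)$. Then $\mathcal Z_k(\bar u)=0$, and integration by parts gives $|\mathcal Z_k(u)|\le C\Lambda_k^{-1}\rho_k^{-2}\|u\|_{L^2}$. By Proposition 6(ii) and Lemma 3,
$$\mathcal Z_k(u^\nu(\tau/\Lambda_k))=e^{i\vartheta_k+\lambda(\tau-\tau_k)}+O(e^{-2\kappa S})\qquad(\tau\le\tau_k-S).\tag{30}$$

**Proof of Theorem A(b).** Taking $\tau=\tau_k-S$ in (30), we find a time $t\le t_k$ with
$$\|u^\nu(t)-\bar u\|_{L^2}\ge c\Lambda_k\rho_k^2\ge\rho_k^2\|\bar u\|_{L^2},$$
provided $k_0$ is large. Let $l=\log(1/\delta)$, and let $k$ be the largest index with $2p_k\le l$. If $\delta_0$ is small and $L\ge6l$, then $k_0\le k\le n$. Since $\rho_k^2\ge\delta$, (29) and doubling give
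$$T_\nu^\delta(\bar u)\le C\int_{l/4}^L\frac{dp}{\Theta(p)}\le CI(\delta,\nu).\qquad∎$$

**Proof of Theorem B.** Fix $T>0$. For small $\delta$, Theorem A(b) gives $T_\nu^\delta\le C\int_{\log(1/\delta)}^\infty dp/\Theta<T$ for all $\nu\le\delta^6$. This proves the first assertion.

For the second, use (29) to fix $k$ with $t_k\le T$ for all small $\nu$. For large $n$, let $L$ run through $[20p_n,40p_n]$. On this interval $n(\nu)=n$, and the numbers $\zeta_j$ defined in Step 2 depend continuously on $\nu$. By (23) and (27),
$$\zeta_n=\gamma_1e^{-\beta L}\Lambda_n^{-\beta-2}(1+O(1/q)),\qquad\zeta_j=\gamma_2\varepsilon_j^4e^{i\vartheta_{j+1}-\lambda\tau_{j+1}/q}(1+o(1))\quad(j<n).$$

Since $\operatorname{Im}\lambda\ne0$, a continuous lift of $\vartheta_n$ changes by at least $cp_n$ over the interval. The changes of $\vartheta_j$ and $\vartheta_{j+1}$ differ by $O(1)$. As $p_n/n\to\infty$, the phase $\vartheta_k$ takes every value once $n$ is large.

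So there are arbitrarily small $\nu,\nu'$ whose phases $\vartheta_k$ differ by $\pi$. Label them so that $\tau_k\le\tau_k'$. At the time $(\tau_k-S)/\Lambda_k\le T$, (30) and (5) give
$$|\mathcal Z_k(u^\nu-u^{\nu'})|\ge e^{-\kappa S}\big|1+e^{\lambda(\tau_k-\tau_k')}\big|-O(e^{-2\kappa S})\ge\tfrac12c_0e^{-\kappa S}.$$
Hence $\sup_{t\le T}\|u^\nu-u^{\nu'}\|_{L^2}\ge c\rho_k^2$, and $u^\nu$ is not Cauchy as $\nu\to0$. ∎

## References

[ACM] D. Albritton, M. Colombo, G. Mescolini, *Vanishing viscosity non-unique solutions to the forced 2D Euler equations*, arXiv:2507.19257.

[BGS] C. Bardos, Y. Guo, W. Strauss, *Stable and unstable ideal plane flows*, Chinese Ann. Math. Ser. B 23 (2002), 149–164.

[CFMS] Á. Castro, D. Faraco, F. Mengual, M. Solera, *A proof of Vishik's nonuniqueness theorem for the forced 2D Euler equation* (2025).

[Che] J.-Y. Chemin, *A remark on the inviscid limit for two-dimensional incompressible fluids*, Comm. Partial Differential Equations 21 (1996), 1771–1779.

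[Cho] H. Choi, *Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity*, arXiv:2610.37653.

[Coi] M. P. Coiculescu, *Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$*, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211.

[CDE] P. Constantin, T. D. Drivas, T. M. Elgindi, *Inviscid limit of vorticity distributions in the Yudovich class*, Comm. Pure Appl. Math. 75 (2022), 60–82.

[G] E. Grenier, *On the nonlinear instability of Euler and Prandtl equations*, Comm. Pure Appl. Math. 53 (2000), 1067–1091.

[HHY] S. He, Y. Huang, J. Yang, *Fast separation of Euler and Navier–Stokes flows in two dimensions*, arXiv:2610.20540.

[HQSZ] T. Y. Hou, X. Qin, P. Song, W. Zhang, *A sharp uniqueness–nonuniqueness dichotomy for neutral vortex arrays in 2D Euler equations*, arXiv:2610.40552.

[Y] V. I. Yudovich, *Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid*, Math. Res. Lett. 2 (1995), 27–38.
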